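# Optimal feature screening for correlated designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a sparse linear model can be screened when the covariates are correlated and the sample size is of the critical order $k\log(p/k)$. The design is a fixed matrix, with no condition on its eigenvalues. The only structural requirement is that, after whitening, no covariate is appreciably correlated with too many others. The competing procedures are all polynomials in the response, of degree typically a power of the sample size, whose coefficients are arbitrary functions of the design. We prove that below an explicit signal threshold the squares of these polynomials obey the Gaussian likelihood ratio identity. It follows that none of them improves on the error trade-off of a studentized marginal statistic computed from ridge residuals. We also prove that none improves on ridge regression for estimating any linear contrast. For designs with balanced leverage and small clusters of correlated covariates, the threshold is sharp: screening to nearly the true model size becomes possible when the ridge degrees of freedom reach $2k\log(p/k)$.

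## 1. Introduction

Regression problems with far more covariates than observations are commonly handled in two stages. An inexpensive criterion first discards most covariates, and a model is then fitted to the rest. A variable lost in the first stage cannot be recovered, so the limits of that stage constrain the whole analysis.

Fan and Lv (2008) and Fan and Song (2010) rank covariates by marginal estimates. Chang, Tang and Wu (2013) rank them by a marginal empirical likelihood ratio, which accounts for the uncertainty of each estimate. Their selection guarantees require the active variables to have larger marginal covariances than the inactive ones. They point out that correlation among covariates can upset this ordering, and they propose an iterative remedy without analyzing it. Other remedies include factor profiling [Wang (2012)], high-dimensional least squares projection [Wang and Leng (2016)] and the mixed-model tests of genetics [Kang et al. (2010)]. This work leaves a basic question open: for a given correlated design, what is the best that a tractable screening procedure can do?

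Sharp answers exist for rare and weak signals when the Gram matrix is nearly sparse and the combined interference of the active variables is negligible [Genovese et al. (2012), Jin, Zhang and Zhang (2014)]. With $k$ active variables among $p$ and $n\asymp k\log(p/k)$, the interference is not negligible, and the obstacle appears to be computational. For independent Gaussian covariates, equal effects and small noise, thresholding succeeds with about $2k\log(p/k)$ observations, whereas exhaustive search needs far fewer. See Reeves, Xu and Zadik (2019), Gamarnik and Zadik (2022) and Bandeira et al. (2022), and see Takeuchi (2024) for message passing.

Such gaps are commonly studied through lower bounds against low-degree polynomials [Wein (2025)]. Bandeira et al. (2022) found the sharp low-degree threshold for *detecting* a sparse regression signal under an independent Gaussian design; see also Arpino and Venkataramanan (2023). That threshold lies strictly below $2k\log(p/k)$ when $k$ is a power of $p$. Methods for low-degree *estimation* bounds were developed for matrix and graph models by Schramm and Wein (2022), Sohn and Wein (2025) and Carpentier et al. (2025). Zhang, Wainwright and Jordan (2014) give conditional hardness results for specially constructed designs. We know of no earlier sharp low-degree bound for screening with general correlated designs.

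This paper supplies such a bound, and its contribution has two parts. The first is an answer that holds design by design. The difficulty of finding variable $j$ is governed by one number, a rescaled ridge leverage score of its column. We identify the resulting error trade-off up to a factor $1+o(1)$.

The second part is the method. Instead of expanding in cumulants or graphs, we prove an approximate Gaussian integration by parts formula for squares of polynomials, by induction on the degree. The argument uses no randomness in the design.

Section 2 describes the procedure and its competitors, and Section 3 states the main results. Section 4 treats random designs and iterative screening. Section 5 discusses limitations. All proofs are in the Supplement that follows it.

## 2. Methodology

### 2.1. Studentized marginal screening with ridge residuals

Let $X$ be a fixed $n\times p$ matrix with nonzero columns $x_1,\dots,x_p$, and let

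$$
Y=X\beta+\sigma\xi,\qquad \xi\sim N(0,I_n),\qquad \beta_j=b_j\theta_j. \tag{2.1}
$$

The magnitudes $b_j>0$ and the noise level $\sigma\ge0$ are known, which only strengthens the lower bounds. The $\theta_j$ are independent of each other and of $\xi$, with

$$
\mathbb P(\theta_j=1)=\mathbb P(\theta_j=-1)=\rho/2,\qquad \mathbb P(\theta_j=0)=1-\rho .
$$

Variable $j$ is active if $\theta_j\neq0$. Put $k=\rho p\ge1$ and $L=\log(p/k)$. We write $\mathbb P_{j,s}$ and $\mathbb E_{j,s}$ for probability and expectation given $\theta_j=s$.

The covariance matrix of the response is

$$
V=\sigma^2I_n+\rho\sum_{l=1}^p b_l^2x_lx_l^{\mathrm T}.
$$

We assume it is invertible, as it always is when $\sigma>0$. Define

$$
t_j=\frac{x_j^{\mathrm T}V^{-1}Y}{(x_j^{\mathrm T}V^{-1}x_j)^{1/2}},\qquad
G_{jl}=b_jb_l\,x_j^{\mathrm T}V^{-1}x_l,\qquad \mu_j=G_{jj}^{1/2},\qquad \mu=\max_j\mu_j .
$$

Given a threshold $z$, the screening procedure selects

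$$
\widehat{\mathcal M}_z=\{j:|t_j|\ge z\}. \tag{2.2}
$$

The statistic $t_j$ is not new. It is the mixed-model score statistic of genetics, and its numerator is the ridge projection of Wang and Leng (2016). The ridge estimator

$$
\hat\beta_j=\rho b_j^2x_j^{\mathrm T}V^{-1}Y \tag{2.3}
$$

is the best linear predictor of $\beta$ [Henderson (1975)], and its residual vector is $\sigma^2V^{-1}Y$. Thus (2.2) is studentized marginal screening with the response replaced by ridge residuals.

The number $\rho\mu_j^2$ is the ridge leverage score of column $j$. These scores add up to the ridge degrees of freedom:

$$
\rho\sum_j\mu_j^2=\operatorname{tr}(I_n-\sigma^2V^{-1})=:\mathrm{df}. \tag{2.4}
$$

For comparison, the raw statistic $x_j^{\mathrm T}Y$ has standardized signal $b_j|x_j|^2/(x_j^{\mathrm T}Vx_j)^{1/2}$. By the Cauchy–Schwarz inequality this is at most $\mu_j$, with equality only when $x_j$ is an eigenvector of $V$.

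### 2.2. Polynomial screening rules

A *rule of degree $D$* selects $\{j:|f_j(Y)|\ge1\}$, where each $f_j$ is a real polynomial of degree at most $D$. The coefficients may depend in any way on $X$ and the model parameters, so unlimited preprocessing of the design is allowed. In particular, the class contains all polynomials of degree $D$ in $(X,Y)$ jointly.

The *budget* of a rule is

$$
\sum_{j=1}^p\mathbb E_{j,0}f_j^2 .
$$

It bounds the expected number of false selections. Measuring false selections by a second moment follows the usual low-degree convention. Since $f_j$ may be replaced by a power of itself, higher moments are also covered, up to the degree limit. Missed variables are measured by their actual probability.

## 3. Main results

Fix $\varepsilon\in(0,1/2)$. For $\delta\in(0,1)$, define the neighborhood of variable $j$ and the permitted degree by

$$
\mathcal N_j=\{j\}\cup\{l:|G_{jl}|>\delta\},\qquad N=\max_j|\mathcal N_j|,\qquad D=\lfloor\delta^{-\varepsilon/100}\rfloor .
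$$

We use two assumptions.

**A.1:** $\rho N\le\rho^\varepsilon$, $\ \delta\ge\rho^{\varepsilon^2/320}$ and $(\log p)^2\le D$.

**A.2:** $\rho N\exp(\mu^2/2)\le\rho^{\varepsilon}$.

The results of this section hold as $\delta\to0$, uniformly over all designs and parameters satisfying the stated assumptions.

Since $G_{jl}=\mu_j\mu_l\operatorname{corr}(t_j,t_l)$, assumption A.1 says that a variable is unlikely to have an active neighbor. There may be polynomially many neighbors, and they may be exact duplicates. The variables outside $\mathcal N_j$ may together account for nearly all the variance of $t_j$. The lower bound on $\delta$ is a normalization, since increasing $\delta$ only shrinks the neighborhoods. Typically $\delta$ is a negative power of $n$. Then $D$ is a power of $n$, and $p$ may grow exponentially in a small power of $n$.

Assumption A.2 places the signals below the threshold. When $N=(p/k)^{o(1)}$, it amounts to requiring that $\mu^2$ be smaller than $2\log(p/k)$ by a fixed factor.

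We first record the performance of (2.2). Let $\Phi$ be the standard normal distribution function.

**Proposition 1.** *Assume A.1, $\mu\le\log p$ and $\mu_j\ge1$. Uniformly for $0\le z\le\log p$,*

$$
\begin{aligned}
\mathbb P_{j,0}(t_j\ge z)&=\{1+o(1)\}\Phi(-z)+O(\rho N),\\
\mathbb P_{j,1}(t_j<z)&=\{1+o(1)\}\Phi(z-\mu_j)+O(\rho N).
\end{aligned}
$$

*Under A.2, the terms $O(\rho N)$ can be omitted for $z\le\mu_j$.*

To state the general result, let

$$
S_j=\sum_{l\notin\mathcal N_j}G_{jl}\theta_l+\sigma b_jx_j^{\mathrm T}V^{-1}\xi .
$$

If no other member of $\mathcal N_j$ is active, then $\mu_jt_j=\mu_j^2\theta_j+S_j$. On that event, when $\theta_j=s\neq 0$, the quantity $\exp(sS_j+\mu_j^2/2)$ is the likelihood ratio of $N(s\mu_j,1)$ to $N(0,1)$ evaluated at $t_j$.

**Theorem 1.** *Assume A.1 and A.2. For every $j$, each $s\in\{-1,1\}$ and every polynomial $f$ of degree at most $D$,*

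$$
\mathbb E_{j,s}\bigl\{f(Y)^2\exp(-sS_j-\mu_j^2/2)\bigr\}=\{1+O(\delta^{2/5})\}\,\mathbb E_{j,0}f(Y)^2 .
$$

The error is multiplicative, so the identity remains informative at the very small error rates that screening requires. The restriction on the degree is essential. If $\sigma=0$ and $X$ is generic, then $Y$ determines $\beta$, and the laws of $Y$ under $\mathbb P_{j,0}$ and $\mathbb P_{j,1}$ are mutually singular. Theorem 1 covers that case too.

The Neyman–Pearson argument turns Theorem 1 into a converse of Proposition 1.

**Theorem 2.** *Assume A.1, A.2 and $\mu_j\ge1$, and let $0\le z\le\log p$. Every polynomial $f$ of degree at most $D$ with $\mathbb E_{j,0}f^2\le\Phi(-z)$ satisfies*

$$
\mathbb P_{j,s}(|f|<1)\ge\{1-o(1)\}\,\Phi(z-\mu_j),\qquad s=\pm1 .
$$

For $z\le\mu_j$, the one-sided test based on $t_j$ has exactly these error rates, up to a factor $1+o(1)$. The two-sided rule (2.2) doubles the false selection rate. The next result shows that, at the level of exponents, the bound is also attained within the polynomial class.

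**Proposition 2.** *Assume A.1 and A.2, and fix $\eta\in(0,1)$. For $0\le z\le\mu_j$ there is a polynomial $f$ in $t_j$, of degree at most $C_\eta L$, such that*

$$
\mathbb E_{j,0}f^2\le\rho^{-\eta}e^{-z^2/2},\qquad
\mathbb E_{j,1}(1-f)^2\le\rho^{-\eta}e^{-(\mu_j-z)^2/2}.
$$

We now turn to the size of the selected set when the leverage scores are balanced.

**Corollary 1.** *Assume A.1. Suppose that $k=p^{\kappa+o(1)}$ and $\mu_j^2=\{2r+o(1)\}\log p$ uniformly in $j$, where $0\le\kappa<1$ and $r>0$.*

*(i) Under A.2, if $0<\tau<r$, every rule of degree $D$ with budget $p^{1-\tau+o(1)}$ misses on average at least $k\,p^{-(\sqrt r-\sqrt\tau)^2-o(1)}$ active variables. Rule (2.2) with $z^2=2\tau\log p$ attains this exponent with $p^{1-\tau+o(1)}$ expected false selections.*

*(ii) Under A.2, if $\tau>r$, every rule of degree $D$ with budget $p^{1-\tau+o(1)}$ misses on average $\{1-o(1)\}k$ active variables.*

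*(iii) If $r>1-\kappa$, then (2.2) with a suitable $z$ misses on average $o(k)$ active variables and makes $O(kN)$ false selections.*

Part (i) locates the boundary for sure screening, understood as a vanishing expected number of misses, at $\sqrt r=\sqrt\kappa+\sqrt\tau$.

Suppose now that $N=p^{o(1)}$, so that A.2 holds for small $\varepsilon$ whenever $r<1-\kappa$. By (2.4), parts (ii) and (iii) give a sharp transition at

$$
\mathrm{df}=2k\log(p/k). \tag{3.1}
$$

Above it, a list of $kp^{o(1)}$ variables contains almost all the active ones. Below it, a polynomial rule with that budget finds almost none.

The last result of this section shows that below the threshold, polynomials cannot exploit sparsity for estimation or prediction either.

**Theorem 3.** *Assume A.1 and A.2, and let $\hat\beta$ be the ridge estimator (2.3). For every $u\in\mathbb R^p$ and every polynomial $f$ of degree at most $D$,*

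$$
\mathbb E\{f(Y)-u^{\mathrm T}\beta\}^2\ \ge\ \mathbb E(u^{\mathrm T}\hat\beta-u^{\mathrm T}\beta)^2-\delta^{4/5}\operatorname{var}(u^{\mathrm T}\beta).
$$

Taking $u$ to be a new covariate vector gives the optimality of ridge prediction. Taking $u$ to be a coordinate vector shows that no such polynomial estimates $\beta_j$ appreciably better than zero does, because the ridge risk is $\rho b_j^2(1-\rho\mu_j^2)$.

## 4. Extensions

### 4.1. Random designs

Let the rows of $X$ be independent $N(0,\Sigma)$ vectors, where $\Sigma$ is any correlation matrix, possibly singular. Let $\sigma>0$ be fixed and $b_j^2=1/k$. Put

$$
\Sigma_\lambda=\Sigma\,(\lambda I_p+n\Sigma/p)^{-1},
$$

where $\lambda\in[\sigma^2,1+\sigma^2]$ is the unique root of

$$
\sigma^2/\lambda+p^{-1}\operatorname{tr}\Sigma_\lambda=1. \tag{4.1}
$$

The following approximation reduces A.1 and A.2 to conditions on $\Sigma$. Approximations of this kind are familiar for ridge regression [Cheng and Montanari (2024)]. We prove the entrywise form needed here.

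**Proposition 3.** *If $(\log p)^2=o(n)$, then*

$$
\max_{j,l}\bigl|kG_{jl}/n-(\Sigma_\lambda)_{jl}\bigr|=O_p\{(n^{-1}\log p)^{1/2}\}.
$$

**Corollary 2.** *Let $k=p^{\kappa+o(1)}$ with $\kappa<1$, $\log p=k^{o(1)}$ and $k\le n=O(k\log p)$. Suppose that the diagonal entries of $\Sigma_\lambda$ agree up to a factor $1+o(1)$. Suppose also that $\Sigma_\lambda=\Sigma'+\Sigma''$, where the rows of $\Sigma'$ have norm at most $p^{o(1)}$ and the entries of $\Sigma''$ are $O(k^{-c})$ for some $c\in(0,1/2)$. Let*

$$
\frac{n(1-\sigma^2/\lambda)}{k\log(p/k)}\to R\in(0,\infty).
$$

*Then the following hold with probability tending to one over $X$.*

*(i) If $R<2$, there is $c'>0$ such that every rule of degree $k^{c'}$ with budget $kp^{o(1)}$ misses on average $\{1-o(1)\}k$ active variables.*

*(ii) If $R>2$, rule (2.2) with a suitable $z$ misses on average $o(k)$ active variables, and its expected size is at most $kp^{\eta}$ for any fixed $\eta>0$.*

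**Example 1.** Suppose that the largest eigenvalue of $\Sigma$ is $p^{o(1)}$. Take $\Sigma''=0$. Then $\lambda\to1+\sigma^2$, and the threshold is $n=2(1+\sigma^2)k\log(p/k)$, whatever the pattern of correlation.

**Example 2.** Suppose that all correlations equal a fixed $\varrho\in(0,1)$, as in the first simulation of Chang, Tang and Wu (2013). Then $\Sigma_\lambda$ is a multiple of $I_p$ plus a constant matrix with entries at most $1/n$. Here $\lambda\to\sigma^2+1-\varrho$, and the threshold is $n=2\{1+\sigma^2/(1-\varrho)\}k\log(p/k)$.

### 4.2. Iterative screening

When some signals exceed the threshold, one may remove their contribution and screen again. Our bounds also limit what this can achieve.

Let $\sigma>0$. For $J\subset\{1,\dots,p\}$, let $\mu_j(J)$ be defined like $\mu_j$, using only the columns in $J$ to form $V$. Starting from $J_0=\{1,\dots,p\}$, set

$$
J_{i+1}=\{j\in J_i:\mu_j^2(J_i)\le2(1-2\varepsilon)L\}.
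$$

This recursion describes an idealized iteration in which every strong variable is subtracted without error. It stops at a set $J_\infty$.

**Theorem 4.** *Suppose that the design formed by the columns in $J_\infty$ satisfies A.1, with the original value of $p$ and with $N\le\rho^{-\varepsilon}$. Then, in the full model (2.1), the conclusion of Theorem 2 holds for every $j\in J_\infty$ with $\mu_j(J_\infty)\ge1$, with $\mu_j(J_\infty)$ in place of $\mu_j$.*

No assumption is made on the columns outside $J_\infty$.

## 5. Discussion

Below the threshold, one linear adjustment of the response followed by studentized marginal screening matches everything that polynomial methods can achieve. The correlation structure affects the optimal error rates only through the ridge leverage scores.

The lower bounds are unconditional, but they concern the class in Section 2.2 and not all polynomial-time algorithms. Lattice methods can recover discrete signals from nearly noiseless data [Gamarnik and Zadik (2018)], and low-degree predictions fail in some other problems [Jia and Vijayaraghavan (2026)]. The bounds also do not cover a thresholded polynomial whose false selection rate is much smaller than its moments indicate.

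The proof uses random signs, independent activations and Gaussian errors. We have not shown that a feasible iteration attains the bound of Theorem 4. That question, and the extension to generalized linear models, remain open.

## Supplement: technical proofs

### S1. Preliminaries

Throughout, $\delta$ is sufficiently small in terms of $\varepsilon$. In Sections S1–S3 we assume A.1 and A.2. They give

$$
\rho\le\rho N\le\delta^{320},\qquad \rho^{\varepsilon^2/32}\le\delta^{10},\qquad \mu^2\le2L,\qquad L\le\log p\le D^{1/2}.
$$

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

Put $a_j=b_jV^{-1/2}x_j$ and $\Omega=\sigma^2V^{-1}$. Then $G_{jl}=\langle a_j,a_l\rangle$ and $\rho\sum_{l=1}^pa_la_l^{\mathrm T}+\Omega=I$.

Let $J$ be $\{1,\dots,p\}$ or that set with one index removed. Sums over $l$ run over $J$, while $j$ ranges over all of $\{1,\dots,p\}$. Define

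$$
Z=\sum_l\theta_la_l+W,\qquad W\sim N(0,\Omega),\qquad S_j=\sum_{l\notin\mathcal N_j}G_{jl}\theta_l+\langle a_j,W\rangle .
$$

Thus $Z$ represents $V^{-1/2}Y$, conditioned on the removed variable being inactive if there is one. Since $\rho\mu^2\le\delta$,

$$
(1-\delta)I\preceq\rho\sum_la_la_l^{\mathrm T}+\Omega\preceq I,\qquad \rho\sum_lG_{jl}^2\le\mu^2. \tag{S.1}
$$

**A family of laws.** The induction runs over slightly perturbed laws. For $0\le\gamma\le2\delta(D+1)$, let $\mathcal P(\gamma)$ consist of the laws under which $W\sim N(0,\Omega)$ and the $\theta_l\in\{-1,0,1\}$ are independent, and $\pi_{l,s}=\mathbb P(\theta_l=s)$ satisfies

$$
|\log(2\pi_{l,s}/\rho)|\le\gamma,\qquad s=\pm1 .
$$

Under any such law write $\bar S_j=S_j-\mathbb ES_j$.

Let $U=\sum_lu_l\theta_l+\langle w,W\rangle$ with all $|u_l|\le\eta$, and let $|t|\le1$. Reweighting the law by $e^{tU}$ preserves independence, translates $W$, and multiplies each $\pi_{l,s}$ by a factor in $[e^{-2\eta},e^{2\eta}]$. The second derivative of $\log\mathbb Ee^{tU}$ is the variance of $U$ under the reweighted law. Hence

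$$
\log\mathbb Ee^{t(U-\mathbb EU)}\le\tfrac12t^2e^{\gamma+2\eta}\Bigl(\rho\sum_lu_l^2+w^{\mathrm T}\Omega w\Bigr). \tag{S.2}
$$

**Differences and derivatives.** Polynomials are evaluated at $Z$ unless another argument is shown. Write $\partial_l=\langle a_l,\nabla\rangle$ and

$$
\Delta_{l,s}g=1\{\theta_l=0\}\{g(Z+sa_l)-g(Z)\},\qquad \Gamma(g)=\frac\rho2\sum_l\sum_{s=\pm1}(\Delta_{l,s}g)^2 .
$$

If $\deg g\le D$, then under every law in $\mathcal P(\gamma)$,

$$
\mathbb E\Gamma(g)\le2D\,\mathbb Eg^2,\qquad \mathbb E\langle\nabla g,\Omega\nabla g\rangle\le D\,\mathbb Eg^2. \tag{S.3}
$$

The second inequality follows from the Hermite expansion in $W$. For the first, let $\operatorname{var}_l$ denote variance in $\theta_l$ with the other variables fixed. Then $\mathbb E\operatorname{var}_lg\ge\sum_{s}\pi_{l,s}\mathbb E(\Delta_{l,s}g)^2$, and $\pi_{l,s}\ge\rho/4$. The Hoeffding decomposition of $g$ in $\theta$ has order at most $D$, so $\sum_l\mathbb E\operatorname{var}_lg\le D\,\mathbb Eg^2$.

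Finally, the norm of a Gram matrix is at most its largest absolute row sum. So for $B\subset J$ and any tensor $T$ of order $q$,

$$
\rho\sum_{l\in B}\langle T,a_l^{\otimes q}\rangle^2\le|T|^2\max_j\rho\sum_{l\in B}|G_{jl}|^q. \tag{S.4}
$$

### S2. Exceptional variables

Define the random set of exceptional variables and its weight by

$$
\mathcal B=\{l\in J:\theta_l\ne0\ \text{or}\ |\bar S_l|>\varepsilon L/2\},\qquad
\Lambda=\max_j\rho\sum_{l\in\mathcal B}G_{jl}^2 .
$$

Say that $F(\theta,W)$ has *order* $D$ if it is a sum of terms, each involving at most $D$ of the $\theta_l$ and polynomial of degree at most $D$ in $W$. If $\deg g\le D$, then $g$, its derivatives and all $\Delta_{l,s}g$ have order $D$.

**Lemma 1.** *Under every law in $\mathcal P(\gamma)$, we have $\mathbb P(l\in\mathcal B)\le\delta^4$ for each $l$, and $\mathbb E(\Lambda F^2)\le2\delta\,\mathbb EF^2$ for every $F$ of order $D$.*

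*Proof.* Call $A\subset J$ separated if $|G_{ll'}|\le\delta$ for all distinct $l,l'\in A$. Let $m=\lfloor\delta^{-1/2}\rfloor$, and let $A$ be separated with $1\le q=|A|\le m$.

Given signs $s_l$, put $U=\sum_{l\in A}s_lS_l$ and $w=\sum_{l\in A}s_la_l$. Then $|w|^2\le2qL+1$. The coefficients $u_h$ of the $\theta_h$ in $U$ satisfy $|u_h|\le q\delta\le\delta^{1/2}$ and

$$
\Bigl\{\rho\sum_h(u_h-\langle w,a_h\rangle)^2\Bigr\}^{1/2}\le q(\rho N)^{1/2}\mu^2\le1 .
$$

By (S.1), $\rho\sum_hu_h^2+w^{\mathrm T}\Omega w\le(|w|+1)^2\le3qL$. The right side of (S.2) is therefore at most $2t^2qL$. Taking $t=\varepsilon/8$ gives

$$
\mathbb P(U-\mathbb EU>q\varepsilon L/2)\le\rho^{q\varepsilon^2/32}\le\delta^{10q}.
$$

Summing over signs, the probability that $|\bar S_l|>\varepsilon L/2$ for all $l\in A$ is at most $(2\delta^{10})^q$. The probability that all $l\in A$ are active satisfies the same bound. If $A\subset\mathcal B$, one of these two events holds for a subset of size $\lceil q/2\rceil$. Hence

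$$
\mathbb P(A\subset\mathcal B)\le2^{q+1}(2\delta^{10})^{q/2}\le\delta^{4q}. \tag{S.5}
$$

The case $q=1$ is the first assertion.

Fix $j$, give index $l$ the weight $\rho G_{jl}^2$, and give a tuple the product of its weights. Each neighborhood has weight at most $\rho N\mu^4$. Suppose that $\mathcal B$ has weight more than $\delta$. Choosing indices successively outside the neighborhoods of earlier choices, we see that the ordered separated $m$-tuples in $\mathcal B$ have total weight at least

$$
(\delta-m\rho N\mu^4)^m\ge(\delta/2)^m .
$$

By (S.1) and (S.5), their expected total weight is at most $(\mu^2\delta^4)^m$. Markov's inequality and a union bound over $j$ give $\mathbb P(\Lambda>\delta)\le p\delta^{2m}$.

We now use hypercontractivity [O'Donnell (2014), Theorem 10.21 and Chapter 11]. On a finite product space whose factors have all atoms at least $\alpha$, a function of Hoeffding order $D$ satisfies $\|F\|_4\le(3^{1/2}\alpha^{-1/4})^D\|F\|_2$. A Gaussian polynomial of degree $D$ satisfies $\|F\|_4\le3^{D/2}\|F\|_2$. Combining the two by Minkowski's inequality, with $\alpha=\rho/4$, gives $\|F\|_4^2\le\rho^{-D}\|F\|_2^2$.

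Since $\Lambda\le\mu^2$, the Cauchy–Schwarz inequality yields

$$
\mathbb E(\Lambda F^2)\le\bigl(\delta+\mu^2p^{1/2}\delta^m\rho^{-D}\bigr)\mathbb EF^2\le2\delta\,\mathbb EF^2 .
$$

The last step holds because $\log(\mu^2p^{1/2}\rho^{-D})\le3D^2=o(m)$. ∎

### S3. The induction on the degree

Call the pair $(l,s)$ *safe* if $\theta_l=0$ and $s\bar S_l\le\varepsilon L/2$. Both signs are safe when $l\notin\mathcal B$, and at least one is safe whenever $\theta_l=0$. Define the second-order Taylor remainder and its weighted sum of squares by

$$
H_{l,s}=g(Z+sa_l)-g-s\,\partial_lg-\tfrac12\partial_l^2g,\qquad
\mathcal H(g)=\frac\rho2\sum_{(l,s)\ \mathrm{safe}}H_{l,s}^2 .
$$

The quadratic terms cancel between the two signs, so

$$
\frac12\sum_{s=\pm1}s\,\Delta_{l,s}g-\partial_lg=\frac12\sum_{s=\pm1}s\,H_{l,s}\qquad(l\notin\mathcal B). \tag{S.6}
$$

Put $K=20D$ and $\gamma_d=2\delta(D+1-d)$.

**Lemma 2.** *Let $0\le d\le D$ and $\deg g\le d$. Under every law in $\mathcal P(\gamma_d)$:*

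*(a) $\mathbb E\mathcal H(g)\le\delta^{0.9}\,\mathbb E|\nabla g|^2$;*

*(b) $\mathbb E|\nabla g|^2\le K\,\mathbb Eg^2$;*

*(c) $|\mathbb E\,\partial_j(g^2)-\mathbb E(\bar S_jg^2)|\le\delta^{2/5}\,\mathbb Eg^2$ for all $j$.*

*Under every law in $\mathcal P(\gamma_{d+1})$:*

*(d) for all $j$ and $|t|\le1$,*

$$
e^{-\delta^{2/5}}\,\mathbb Eg^2\le\frac{\mathbb E\{g(Z+ta_j)^2e^{-t\bar S_j}\}}{\mathbb Ee^{-t\bar S_j}}\le e^{\delta^{2/5}}\,\mathbb Eg^2 .
$$

Statement (c) is an approximate form of the Gaussian identity of Stein (1972). Statement (d) is its integrated version, an approximate Cameron–Martin formula.

*Proof.* All four statements are trivial for $d=0$. Let $d\ge1$, assume them for $d-1$, and fix a law in $\mathcal P(\gamma_d)$. Under this law, both (b) and (d) are available for polynomials of degree at most $d-1$. Applying (b) repeatedly to the derivatives of $g$ gives

$$
\mathbb E|\nabla^qg|^2\le K^{q-1}\,\mathbb E|\nabla g|^2\qquad(q\ge1). \tag{S.7}
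$$

*Step 1: proof of (a).* By (S.2), $\mathbb Ee^{-t\bar S_l}\le2e^{\mu^2/2}$ for $|t|\le1$. Hence (d) gives, for $\deg h\le d-1$ and $0\le t\le1$,

$$
\mathbb E\bigl[h(Z+tsa_l)^2\,1\{(l,s)\text{ safe}\}\bigr]\le M\,\mathbb Eh^2,\qquad M=4e^{\varepsilon L/2+\mu^2/2}. \tag{S.8}
$$

By A.2, $M\rho N\le4\rho^{\varepsilon/2}$. This is where the sharp threshold enters.

Let $\nu\ge3$ be the least integer with $\delta^{\nu-2}\le\rho$, and put $\omega=2LK$. Then $\omega\le\delta^{-\varepsilon/50}$. Also $\delta^\nu>\rho\delta^3\ge\rho^2$, so $\omega^\nu\le\rho^{-\varepsilon/25}$. Taylor's formula gives

$$
H_{l,s}=\sum_{q=3}^{\nu-1}\frac{s^q}{q!}\,\partial_l^qg+s^\nu\int_0^1\frac{(1-t)^{\nu-1}}{(\nu-1)!}\,\partial_l^\nu g(Z+tsa_l)\,dt .
$$

Splitting the sum at $\mathcal N_j$, we have $\rho\sum_l|G_{jl}|^q\le\rho N\mu^{2q}+\delta^{q-2}\mu^2$. Thus (S.4) and (S.7) imply

$$
\rho\sum_l\mathbb E(\partial_l^qg)^2\le(\rho N+\delta^{q-2})\,\omega^q\,\mathbb E|\nabla g|^2 .
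$$

For $3\le q<\nu$, the coefficient on the right is at most $\rho^{\varepsilon/2}+\delta\omega^3\le\delta^{0.9}$.

For the integral term, first apply (S.8) with $h=\partial_l^\nu g$. This moves every derivative to the common point $Z$, where the last display applies. The resulting coefficient is at most

$$
2M\rho N\omega^\nu\le8\rho^{\varepsilon/2-\varepsilon/25}\le\delta .
$$

Minkowski's inequality and $\sum_{q\ge3}1/q!<1$ now give (a).

*Step 2: proof of (b).* For $l\notin\mathcal B$ use (S.6). For an inactive $l\in\mathcal B$, choose a safe sign $s$ and write $s\,\partial_lg=\Delta_{l,s}g-H_{l,s}-\frac12\partial_l^2g$. Squaring, summing and applying (S.4) with $B=\mathcal B$ and $q=2$, we obtain

$$
\rho\sum_{l:\theta_l=0}(\partial_lg)^2\le6\,\Gamma(g)+6\,\mathcal H(g)+\Lambda|\nabla^2g|^2 .
$$

By Lemma 1 and (S.7), the last term has expectation at most $2\delta K\,\mathbb E|\nabla g|^2$.

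For the active variables, $\pi_{l,s}/\pi_{l,0}\le\rho$ gives

$$
\mathbb E\bigl[1\{\theta_l=s\}(\partial_lg)^2\bigr]\le\rho\,\mathbb E\bigl[1\{\theta_l=0\}\{\partial_lg(Z+sa_l)\}^2\bigr]
\le2\rho\,\mathbb E(\partial_lg)^2+2\rho\mu^2\,\mathbb E|\Delta_{l,s}\nabla g|^2 .
$$

Apply (S.1), and apply (S.3) to each component of $\nabla g$. It follows that

$$
\rho\,\mathbb E\sum_{l:\theta_l\ne0}(\partial_lg)^2\le\rho(4+8\mu^2D)\,\mathbb E|\nabla g|^2\le\delta\,\mathbb E|\nabla g|^2 .
$$

Combining these bounds with (S.1), (S.3) and (a), we get

$$
(1-\delta)\,\mathbb E|\nabla g|^2\le13D\,\mathbb Eg^2+(6\delta^{0.9}+2\delta K+\delta)\,\mathbb E|\nabla g|^2 .
$$

This proves (b).

*Step 3: proof of (c).* For any polynomial $F$,

$$
\operatorname{cov}(\theta_l,F)=\sum_{s=\pm1}\frac{\pi_{l,s}(s-\mathbb E\theta_l)}{\pi_{l,0}}\,\mathbb E\Delta_{l,s}F
=\frac\rho2\sum_{s=\pm1}(s+e_{l,s})\,\mathbb E\Delta_{l,s}F,
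$$

where $|e_{l,s}|\le C(\gamma_d+\rho)\le\delta^{0.9}$. Gaussian integration by parts gives $\operatorname{cov}(\langle a_j,W\rangle,F)=\mathbb E\langle\Omega a_j,\nabla F\rangle$.

Take $F=g^2$, and note that $\Delta_{l,s}(g^2)=2g\,\Delta_{l,s}g+(\Delta_{l,s}g)^2$. Since $|G_{jl}|\le\delta$ outside $\mathcal N_j$, the left side of (c) is at most

$$
2\|g\|_2\|\mathcal R\|_2+2\delta^{0.9}\mu\|g\|_2\{\mathbb E\Gamma(g)\}^{1/2}+2\delta\,\mathbb E\Gamma(g), \tag{S.9}
$$

where

$$
\mathcal R=\frac\rho2\sum_{l\notin\mathcal N_j}\sum_{s=\pm1}sG_{jl}\,\Delta_{l,s}g+\langle\Omega a_j,\nabla g\rangle-\partial_jg .
$$

By (S.1), $\partial_jg$ differs from $\rho\sum_lG_{jl}\partial_lg+\langle\Omega a_j,\nabla g\rangle$ by at most $\delta\mu|\nabla g|$. Use (S.6) for $l\notin\mathcal B\cup\mathcal N_j$, and apply the Cauchy–Schwarz inequality separately to those indices and to the remaining ones. This gives

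$$
|\mathcal R|\le\mu\,\mathcal H(g)^{1/2}+(\Lambda+\rho N\mu^4)^{1/2}\{\Gamma(g)^{1/2}+|\nabla g|\}+\delta\mu|\nabla g| .
$$

By (a), (b), (S.3) and Lemma 1,

$$
\|\mathcal R\|_2\le C\delta^{0.45}\omega^{1/2}\|g\|_2\le C\delta^{0.44}\|g\|_2 .
$$

Substituting this and (S.3) into (S.9) proves (c).

*Step 4: proof of (d).* Fix a law in $\mathcal P(\gamma_{d+1})$, and let $\psi(t)$ be the ratio in (d). Let $\mathbb E_t$ denote expectation after reweighting by $e^{-tS_j}$, and put $g_t=g(\cdot+ta_j)$. Then $\psi(t)=\mathbb E_tg_t^2$ and

$$
\psi'(t)=\mathbb E_t\,\partial_j(g_t^2)-\operatorname{cov}_t(S_j,g_t^2).
$$

Apart from a translation of $W$, the reweighted law belongs to $\mathcal P(\gamma_{d+1}+2\delta)=\mathcal P(\gamma_d)$. The translation can be absorbed into $g_t$ without changing its degree. Steps 1–3 apply to every law in $\mathcal P(\gamma_d)$, so (c) gives $|\psi'(t)|\le\delta^{2/5}\psi(t)$. Grönwall's inequality proves (d). ∎

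### S4. Proofs for Section 3

We now work under the original law, the single member of $\mathcal P(0)$. Under it, $\mathbb ES_j=0$.

**Lemma 3.** *Assume A.1 and $\mu\le\log p$. For $|t|\le1$,*

$$
\log\mathbb Ee^{tS_j}=t^2\mu_j^2/2+O(\delta^{0.9}).
$$

*Suppose also that $\mu_j\ge1$ and $|y|\le2\log p$. Under the law reweighted by $e^{tS_j}$, each of the events $\{\pm(S_j-t\mu_j^2)\ge\mu_jy\}$ has probability $\{1+O(\delta^{1/2})\}\Phi(-y)$.*

*Proof.* The variance of $S_j$ is $\mu_j^2+O(\rho N\mu^4)$. Reweighting changes each $\operatorname{var}\theta_l$ by a factor $1+O(\delta)$, so the reweighted variance is $\mu_j^2+O(\delta^{0.9})$. Integrating in $t$ shows that the reweighted mean is $t\mu_j^2+O(\delta^{0.9})$. Integrating again gives the first assertion.

For the second assertion we use Cramér's theorem in the following form [Saulis and Statulevičius (1991), Theorem 3.1]. Let $\zeta_i$ be independent and centered, with total variance $v^2$ and $|\mathbb E\zeta_i^q|\le q!\,\eta^{q-2}\,\mathbb E\zeta_i^2$ for $q\ge3$. Then, for an absolute constant $c>0$,

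$$
\mathbb P\Bigl(\sum_i\zeta_i\ge yv\Bigr)=\Phi(-y)\exp\bigl[O\{(1+y^3)\eta/v\}\bigr]
$$

whenever $y\ge0$ and $1+y\le cv/\eta$. This applies with $\eta=2\delta$, once the Gaussian term is split into independent pieces of small variance. Negative $y$ follows by taking complements. ∎

**Proof of Proposition 1.** Outside an event of probability at most $\rho N$, we have $\mu_jt_j=\mu_j^2\theta_j+S_j$. Apply Lemma 3 with $t=0$. Under A.2, $\rho N\le\rho^\varepsilon e^{-\mu^2/2}=o\{\Phi(-\mu)\}$, which gives the last assertion. ∎

**Proof of Theorem 1.** Take $J=\{1,\dots,p\}\setminus\{j\}$ and $g(\cdot)=f(V^{1/2}\cdot)$. Given $\theta_j=s$, we have $V^{-1/2}Y=Z+sa_j$. Apply Lemma 2(d) with $d=D$ and $t=s$, and evaluate the denominator by Lemma 3. ∎

**Proof of Theorem 2.** By symmetry take $s=1$. Let $\phi=\Phi'$, and put

$$
A=\{|f|\ge1\},\qquad B=\{S_j\ge\mu_j(z-\mu_j)\},\qquad w=e^{-S_j-\mu_j^2/2},\qquad w_0=\frac{\phi(z)}{\phi(z-\mu_j)} .
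$$

Then $B=\{w\le w_0\}$, so $(1_A-1_B)(w-w_0)\ge0$. Taking expectations gives

$$
\mathbb P_{j,1}(A^c)\ge\mathbb P_{j,1}(B^c)-w_0^{-1}\{\mathbb E_{j,1}(w1_A)-\mathbb E_{j,1}(w1_B)\}.
$$

Since $1_A\le f^2$, Theorem 1 gives $\mathbb E_{j,1}(w1_A)\le\{1+O(\delta^{2/5})\}\Phi(-z)$. Lemma 3, with $t=-1$ and with $t=0$, gives

$$
\mathbb E_{j,1}(w1_B)=\{1+O(\delta^{1/2})\}\Phi(-z),\qquad \mathbb P_{j,1}(B^c)=\{1+O(\delta^{1/2})\}\Phi(z-\mu_j).
$$

By the usual bounds on the normal tail, the subtracted term is at most

$$
C\delta^{2/5}\phi(z-\mu_j)\le C'\delta^{2/5}(1+\mu)\,\Phi(z-\mu_j)=o\{\Phi(z-\mu_j)\}.\qquad∎
$$

**Proof of Proposition 2.** Put $y=\mu_j(t_j-z)$, $v^2=\eta L$ and $F=\Phi(y/v)$. Thus $F$ is the conditional probability that $y$ plus an independent $N(0,v^2)$ variable is positive. Discard the event that another member of $\mathcal N_j$ is active, and apply the Chernoff bound with parameter $z/\mu_j\le1$. By Lemma 3,

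$$
\mathbb E_{j,0}F^2\le\mathbb E_{j,0}F\le2\rho^{-\eta/2}e^{-z^2/2}+\rho N .
$$

In the same way, $\mathbb E_{j,1}(1-F)^2\le2\rho^{-\eta/2}e^{-(\mu_j-z)^2/2}+\rho N$. Because $\rho\le\rho N\le e^{-\mu^2/2}$, it suffices to approximate $F$ by a polynomial with mean squared error $O(\rho^4)$ under both laws.

We have

$$
F=\frac12+\frac1\pi\int_0^\infty\frac{\sin(uy)}{u}\,e^{-v^2u^2/2}\,du,
$$

and the range $u>2\eta^{-1/2}$ contributes $O(\rho^2)$.

The function $\zeta\mapsto\exp(\pi^{-1}y\arctan\zeta)$ is analytic in the unit disk and bounded there by $e^{|y|/4}$. Its $q$th Taylor coefficient is a polynomial in $y$ of degree at most $q$. At $\zeta=i\tanh(\pi u)$ it equals $e^{iuy}$. By Cauchy's estimate, truncation at order $d$ has error at most $e^{|y|/4}|\zeta|^{d+1}/(1-|\zeta|)$.

Take imaginary parts and integrate over $u\le2\eta^{-1/2}$, using $|\zeta|\le\pi u$. With $d$ a sufficiently large multiple of $L$, depending only on $\eta$, we obtain a real polynomial $f$ of degree at most $d$ with

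$$
|f-F|\le C\rho^2+\rho^3e^{|y|/4}.
$$

Under either law, $|y|\le\mu^2+|S_j|+\mu^2\sum_{l\in\mathcal N_j\setminus\{j\}}|\theta_l|$. Hence

$$
\mathbb Ee^{|y|/2}\le Ce^{5\mu^2/8}\exp(\rho Ne^{\mu^2/2})\le C'\rho^{-5/4},
$$

and $\mathbb E(f-F)^2=O(\rho^4)$. ∎

**Proof of Corollary 1.** For (i), at least half of the indices satisfy $\mathbb E_{j,0}f_j^2\le p^{-\tau+o(1)}$. Apply Theorem 2 to them with $z^2=\{2\tau+o(1)\}\log p$. Proposition 1 gives attainment.

For (ii), fix $\tau'\in(r,\tau)$ and put $z^2=2\tau'\log p$. All but $o(p)$ indices satisfy $\mathbb E_{j,0}f_j^2\le\Phi(-z)$. For these, Theorem 2 applies and $\Phi(z-\mu_j)\to1$.

For (iii), apply Proposition 1 with $z^2=2\tau\log p$, where $1-\kappa<\tau<r$. ∎

**Proof of Theorem 3.** Take $J=\{1,\dots,p\}$, let $A$ be the matrix with columns $a_l$, and let $\deg g\le D$. We have

$$
(1-\rho)\,\mathbb E(\theta_lg)=\frac\rho2\sum_{s=\pm1}s\,\mathbb E\Delta_{l,s}g .
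$$

Let $v\in\mathbb R^p$ satisfy $\rho|v|^2=1$. By (S.6) and the Cauchy–Schwarz inequality,

$$
\Bigl|\sum_lv_l\{(1-\rho)\mathbb E(\theta_lg)-\rho\,\mathbb E\partial_lg\}\Bigr|
\le\mathbb E\Bigl[\mathcal H(g)^{1/2}+\Bigl(\rho\sum_{l\in\mathcal B}v_l^2\Bigr)^{1/2}\{\Gamma(g)^{1/2}+|\nabla g|\}\Bigr].
$$

By Lemmas 1 and 2 and (S.3), the right side is at most $C\delta^{0.44}\|g\|_2$. Also $|\mathbb E(g\,v^{\mathrm T}\theta)|\le\|g\|_2$. Therefore the vector $e=\mathbb E(\theta g)-\rho A^{\mathrm T}\mathbb E\nabla g$ satisfies $|e|\le\rho^{1/2}\delta^{2/5}\|g\|_2$.

Gaussian integration by parts gives $\mathbb E(Zg)=A\,\mathbb E(\theta g)+\Omega\,\mathbb E\nabla g=\mathbb E\nabla g+Ae$. Hence

$$
\mathbb E\{(\theta-\rho A^{\mathrm T}Z)g\}=(I-\rho A^{\mathrm T}A)e,
$$

which has norm at most $|e|$, since $0\preceq\rho A^{\mathrm T}A\preceq I$. Because $\hat\beta_l=\rho b_l\langle a_l,Z\rangle$, it follows that

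$$
\bigl|\mathbb E\{g\,u^{\mathrm T}(\beta-\hat\beta)\}\bigr|\le\delta^{2/5}\operatorname{var}(u^{\mathrm T}\beta)^{1/2}\|g\|_2 .
$$

Take $g=f-u^{\mathrm T}\hat\beta$, expand $\mathbb E\{g-u^{\mathrm T}(\beta-\hat\beta)\}^2$, and minimize the resulting lower bound over $\|g\|_2$. ∎

### S5. Proofs for Section 4

**Proof of Proposition 3.** Here $V=\sigma^2I+XX^{\mathrm T}/p$. Put $Q=X^{\mathrm T}V^{-1}X/n=kG/n$ and $\bar m=\mathbb E\operatorname{tr}V^{-1}/n$. By Jensen's inequality, $(1+\sigma^2)^{-1}\le\bar m\le\sigma^{-2}$. Constants may depend on $\sigma$.

*The mean.* Let $(\lambda_i,u_i)$ be the eigenpairs of $\Sigma$, and write $X=\sum_i\lambda_i^{1/2}w_iu_i^{\mathrm T}$ with independent $w_i\sim N(0,I_n)$. Changing the sign of one $w_i$ shows that $\mathbb EQ$ is diagonal in the basis $(u_i)$. With $V_i=V-\lambda_iw_iw_i^{\mathrm T}/p$, the Sherman–Morrison formula gives

$$
u_i^{\mathrm T}Qu_i=h_i(y_i),\qquad h_i(y)=\frac{\lambda_iy}{1+n\lambda_iy/p},\qquad y_i=\frac{w_i^{\mathrm T}V_i^{-1}w_i}{n}.
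$$

Given $V_i$, the variable $y_i$ has mean $\operatorname{tr}V_i^{-1}/n$ and variance $O(1/n)$. By interlacing, $\operatorname{tr}V^{-1}$ changes by $O(1)$ when $V$ is replaced by $V_i$, or when one row of $X$ is replaced. The Efron–Stein inequality then gives $\mathbb E|y_i-\bar m|=O(n^{-1/2})$.

Since $|h_i(y)-h_i(\bar m)|\le h_i(\bar m)|y-\bar m|/\bar m$, we obtain $u_i^{\mathrm T}\mathbb EQ\,u_i=\{1+O(n^{-1/2})\}h_i(\bar m)$. Taking expectations in the identity $\sigma^2\operatorname{tr}V^{-1}/n+\operatorname{tr}Q/p=1$ shows that $1/\bar m$ solves (4.1) up to $O(n^{-1/2})$. The derivative of the left side of (4.1) is at most $-\sigma^2/\lambda^2$, so $1/\bar m=\lambda+O(n^{-1/2})$.

Thus $\mathbb EQ-\Sigma_\lambda$ lies between $\pm Cn^{-1/2}\Sigma$ in the positive semidefinite order. Its entries are therefore $O(n^{-1/2})$.

*The fluctuation.* Fewer than $n/4$ eigenvalues of $\Sigma$ exceed $4p/n$. By standard Gaussian singular value bounds [Vershynin (2018), Chapters 7 and 8], two statements hold with probability at least $1-Ce^{-cn}$:

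- the matrix of the corresponding $w_i$ has least singular value at least $n^{1/2}/4$;
- the restriction of $X$ to the span of the other eigenvectors has norm at most $Cp^{1/2}$.

On this event,

$$
|\Sigma^{1/2}v|^2\le C(|Xv|^2+p|v|^2)/n\qquad\text{for all }v. \tag{S.10}
$$

Write $X=\Xi\Sigma^{1/2}$ with $\Xi$ standard Gaussian, and put $v_j=e_j-X^{\mathrm T}V^{-1}x_j/p$, where $e_j$ is the $j$th coordinate vector. The gradient of $nQ_{jl}$ with respect to $\Xi$ is

$$
(V^{-1}x_lv_j^{\mathrm T}+V^{-1}x_jv_l^{\mathrm T})\Sigma^{1/2}.
$$

We always have $|v_j|\le1$, so $|\Sigma^{1/2}v_j|\le p^{1/2}$. On the event above, (S.10) applied to $e_j-v_j$ gives $|\Sigma^{1/2}v_j|\le1+C|x_j|n^{-1/2}$.

Take $q=\log p$. Since $q^2=o(n)$, these bounds give $\|\,|\nabla_\Xi Q_{jl}|\,\|_q=O(n^{-1/2})$. The Gaussian inequality $\|F-\mathbb EF\|_q\le Cq^{1/2}\|\,|\nabla F|\,\|_q$ [Pisier (1986)] yields $\|Q_{jl}-\mathbb EQ_{jl}\|_q=O\{(q/n)^{1/2}\}$. Taking the maximum over $p^2$ pairs costs a factor $p^{2/q}=e^2$. ∎

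**Proof of Corollary 2.** Proposition 3 and (4.1) give $\mu_j^2=\{R+o_p(1)\}L$ uniformly in $j$. Take $\delta=\max(\rho^{\varepsilon^2/320},k^{-c/2})$. Then $D\ge k^{c'}\ge(\log p)^2$ for some $c'>0$.

With probability tending to one, $|G_{jl}|>\delta$ implies $|\Sigma'_{jl}|>\delta k/(2n)$. Hence

$$
N\le p^{o(1)}\delta^{-2}\le\rho^{-\varepsilon^2/160-o(1)} ,
$$

and A.1 holds. If $R<2$, choose $\varepsilon$ with $R<2(1-2\varepsilon)$. Then A.2 holds, and Corollary 1(ii) applies with $r=R(1-\kappa)/2$ and $\tau=1-\kappa$. If $R>2$, apply Corollary 1(iii) with $\varepsilon$ small in terms of $\eta$. ∎

**Proof of Theorem 4.** By the definition of $J_\infty$ and the bound on $N$, the reduced design satisfies A.2. Conditionally on $(\theta_l)_{l\notin J_\infty}$, the response is a translate of the response in the reduced model, and translation preserves degree. So Theorem 1 holds conditionally, with $S_j$ and $\mu_j$ computed from the reduced design. Its error is uniform, so it also holds after averaging over the conditioning. The proof of Theorem 2 uses only that identity and Lemma 3, and applies unchanged. ∎

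## References

Arpino, G. and Venkataramanan, R. (2023). Statistical-computational tradeoffs in mixed sparse linear regression. arXiv:2303.02118.

Bandeira, A. S., El Alaoui, A., Hopkins, S. B., Schramm, T., Wein, A. S. and Zadik, I. (2022). The Franz–Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.

Carpentier, A., Giancola, S. M., Giraud, C. and Verzelen, N. (2025). Low-degree lower bounds via almost orthonormal bases. arXiv:2509.09353.

Chang, J., Tang, C. Y. and Wu, Y. (2013). Marginal empirical likelihood and sure independence feature screening. *Ann. Statist.* **41** 2123–2148.

Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. *Ann. Statist.* **52** 2879–2912.

Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. *J. R. Stat. Soc. Ser. B* **70** 849–911.

Fan, J. and Song, R. (2010). Sure independence screening in generalized linear models with NP-dimensionality. *Ann. Statist.* **38** 3567–3604.

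Gamarnik, D. and Zadik, I. (2018). High dimensional linear regression using lattice basis reduction. *Adv. Neural Inf. Process. Syst.* **31**.

Gamarnik, D. and Zadik, I. (2022). Sparse high-dimensional linear regression. Estimating squared error and a phase transition. *Ann. Statist.* **50** 880–903.

Genovese, C. R., Jin, J., Wasserman, L. and Yao, Z. (2012). A comparison of the lasso and marginal regression. *J. Mach. Learn. Res.* **13** 2107–2143.

Henderson, C. R. (1975). Best linear unbiased estimation and prediction under a selection model. *Biometrics* **31** 423–447.

Jia, H. and Vijayaraghavan, A. (2026). Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594.

Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. *J. Mach. Learn. Res.* **15** 2723–2772.

Kang, H. M. et al. (2010). Variance component model to account for sample structure in genome-wide association studies. *Nature Genetics* **42** 348–354.

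O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis. Lecture Notes in Math.* **1206** 167–241. Springer.

Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.

Saulis, L. and Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations*. Kluwer.

Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* **50** 1833–1858.

Sohn, Y. and Wein, A. S. (2025). Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 583–602.

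Takeuchi, K. (2024). Generalized approximate message-passing for compressed sensing with sublinear sparsity. arXiv:2409.06320.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

Wang, H. (2012). Factor profiled sure independence screening. *Biometrika* **99** 15–28.

Wang, X. and Leng, C. (2016). High dimensional ordinary least squares projection for screening variables. *J. R. Stat. Soc. Ser. B* **78** 589–611.

Wein, A. S. (2025). Computational complexity of statistics: New insights from low-degree polynomials. arXiv:2506.10748.

Zhang, Y., Wainwright, M. J. and Jordan, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. *Proc. 27th Conference on Learning Theory* 921–948.
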